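\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{notation}[prop]{Notation}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dA}{d\mathrm{A}_\infty(R)}
\newcommand{\Atc}{A_\infty^{\mathrm{tC}}(R)}
\newcommand{\sfA}{\mathrm{sf}A_\infty(R)}
\newcommand{\TS}{\overline{T}S}
\newcommand{\sto}{\rightsquigarrow}
\newcommand{\ot}{\otimes}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}

\title{Derived $A$-infinity algebras via Laurent series}
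\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cirici, Egas Santander, Livernet and Whitehouse identified derived $A$-infinity algebras with $A$-infinity algebras in twisted complexes and, in the bounded case, with split filtered $A$-infinity algebras. They also showed that $r$-homotopies may be defined either by a path object or by coderivations. We give short proofs of these theorems by adjoining one formal variable of bidegree $(1,1)$. The proofs use neither enriched categories nor Koszul duality, and they show that the boundedness hypothesis can be dropped.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Over a field, a differential graded algebra has a minimal $A_\infty$-model carried by its homology. Over a commutative ring, Sagave~\cite{Sag} obtained minimal models by passing to a projective resolution of the homology. The resulting bigraded structures are called derived $A_\infty$-algebras, or $dA_\infty$-algebras. Their operadic theory was developed in~\cite{LRW} and~\cite{ALRWZ}.

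Cirici, Egas Santander, Livernet and Whitehouse~\cite{CELW} compared these objects with ordinary $A_\infty$-algebras. Their main result has two parts. The category $\dA$ of $dA_\infty$-algebras is isomorphic to the category $\Atc$ of $A_\infty$-algebras in twisted complexes~\cite[Theorem 4.50]{CELW}. Totalization is a functor from the latter to filtered $A_\infty$-algebras, and it identifies the $(\NN,\ZZ)$-graded objects with the split non-negatively filtered ones~\cite[Theorem 4.56]{CELW}. They then use this framework to show that two definitions of $r$-homotopy agree~\cite[Theorem 5.31]{CELW}.

Their proof goes through monoidal categories over a base, enrichments of twisted and of filtered complexes, an enriched totalization functor and enriched endomorphism operads. Boundedness is assumed in order to make totalization strong monoidal. Aguilar Mart\'{\i}n and Roitzheim~\cite{AR} work in the same framework. A second approach to the filtered description is due to Maes and Muro~\cite[Section 5]{MM}. They treat Koszul operads in general, by computing the Koszul dual of the associated derived operad and comparing components. They too work in non-negative horizontal degrees, and their signs are governed by the total degree.

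\medskip

In this paper we prove all three theorems, with the signs of~\cite{CELW}, from one observation. Let $t$ be a variable of bidegree $(1,1)$ which obeys the Koszul rule. Then the total module of a bigraded module $A$ is the module of Laurent series in $t$, with coefficients in $A$, of horizontal degree zero. Its filtration is by order of pole, and the filtered multilinear maps are exactly the power series of multilinear maps (Proposition~\ref{prop:tot}). Moreover, Sagave's equations are the coefficients of the usual $A_\infty$-equations for the power series
\[
M_j=\sum_i(-t)^im_{ij},\qquad F_j=\sum_i t^if_{ij}.
\]
This gives isomorphisms of categories
\[
\dA\cong\Atc\cong\sfA,
\]
where $\sfA$ consists of all split filtered $A_\infty$-algebras (Theorems~\ref{teo:tc} and~\ref{teo:filt}). As far as we know, the second isomorphism is new in the unbounded case. An $r$-homotopy becomes an ordinary coderivation homotopy in which the difference of the two morphisms is multiplied by $t^r$. A single identity then gives both directions of the comparison with the path object (Theorem~\ref{teo:htp}). In that statement we correct an interchange of left and right in~\cite{CELW}; see Remark~\ref{rmk:order}.

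Formal variables are a familiar tool here. Dotsenko, Shadrin and Vallette~\cite[Section 2]{DSV} encode multicomplexes and their morphisms by power series. Herscovich~\cite{Her}, revisiting work of Lapin~\cite{Lap}, relates filtered $A_\infty$-algebras to formal bigraded deformations by the Rees construction, which is the idea closest to Proposition~\ref{prop:tot}. A variable dual to $t$ appears in the cofree coalgebras of~\cite{ALRWZ}. Our Lemmas~\ref{lem:cofree} and~\ref{lem:bar} are the classical bar construction~\cite[Chapter 1]{LH}, carried out for series. For ordinary $A_\infty$-algebras, the description of homotopies by a path object is also classical; see~\cite{Gra}, \cite[Remark 1.11]{Sei} and~\cite{Orn}. Our contribution is to show that, with the right sign rule for $t$, these elementary tools suffice.

\medskip

Section~\ref{sec:prelim} sets up the calculus of series, and Section~\ref{sec:tc} applies it to twisted complexes and totalization. The two interpretations of $dA_\infty$-algebras are proved in Section~\ref{sec:int}, and the theorem on $r$-homotopy in Section~\ref{sec:htp}. We take only definitions from~\cite{CELW}. An appendix matches our notation with theirs.

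\section{Preliminaries}\label{sec:prelim}

\begin{notation}
We work over a commutative unital ring $R$. Bigraded modules $A=\{A_i^j\}$ are $(\ZZ,\ZZ)$-graded. An element or map $x$ of bidegree $(x_1,x_2)$ has \emph{horizontal degree} $x_1$ and \emph{total degree} $|x|=x_2-x_1$. We put $\langle x,y\rangle=x_1y_1+x_2y_2$ and $(f\ot g)(a\ot b)=(-1)^{\langle g,a\rangle}f(a)\ot g(b)$. Elements of $A$ are identified with maps $R\to A$. Congruences are modulo $2$.
\end{notation}

\begin{defi}
A \emph{series} $f:A\sto B$ of bidegree $(u,v)$ is a formal sum $\sum_{m\in\ZZ}f_mt^m$, where $f_m:A\to B$ has bidegree $(u-m,v-m)$ and vanishes for $m\ll0$. It is a \emph{power series} if $f_m=0$ for $m<0$. Ordinary maps are viewed as constant series. We set
\begin{equation}\label{eq:ops}
fg=\sum_{i,j}(-1)^{i|g|}f_ig_j\,t^{i+j},\qquad
f\ot g=\sum_{i,j}(-1)^{i|g|}(f_i\ot g_j)\,t^{i+j}.
\end{equation}
\end{defi}

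Each coefficient in~\eqref{eq:ops} is a finite sum, and $|f_m|=|f|$ for all $m$. The series $t=1_At$ has bidegree $(1,1)$ and total degree $0$. By~\eqref{eq:ops},
\begin{equation}\label{eq:t}
ft=(-1)^{|f|}tf,\qquad (tf)\ot g=t(f\ot g),\qquad f\ot(tg)=(-1)^{|f|}t(f\ot g).
\end{equation}
In words, moving $t$ past $f$ introduces the sign $(-1)^{|f|}$. The next lemma says that we may compute with series as we do with maps.

\begin{lem}\label{lem:koszul}
The operations~\eqref{eq:ops} are bilinear, associative and unital, and they satisfy the Koszul rule
\[(f\ot g)(f'\ot g')=(-1)^{\langle g,f'\rangle}ff'\ot gg'.\]
\end{lem}

\begin{proof}
Bilinearity and unitality are clear. For either operation, both bracketings of $f,g,h$ give the term in $f_i,g_j,h_k$ the sign exponent $i(|g|+|h|)+j|h|$. On the two sides of the Koszul rule, the term $f_if'_k\ot g_jg'_l$ has exponents
\begin{gather*}
i|g|+k|g'|+(i+j)(|f'|+|g'|)+\langle g_j,f'_k\rangle,\\
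i|f'|+j|g'|+(i+k)(|g|+|g'|)+\langle g,f'\rangle.
\end{gather*}
These are congruent, because $\langle g_j,f'_k\rangle\equiv\langle g,f'\rangle+j|f'|+k|g|$.
\end{proof}

\section{Twisted complexes and totalization}\label{sec:tc}

We rewrite twisted complexes and total modules in terms of series, and then determine all filtered multilinear maps between total modules.

\subsection{Twisted complexes}

\begin{defi}
A \emph{twisted complex} is a bigraded module $A$ with maps $d_m$ of bidegree $(-m,1-m)$, $m\geq0$, such that $\sum_{i+j=m}(-1)^id_id_j=0$ for all $m$. A \emph{morphism} consists of maps $f_m:A\to B$ of bidegree $(-m,-m)$, $m\geq 0$, such that $\sum_{i+j=m}d_if_j=\sum_{i+j=m}(-1)^if_id_j$. The tensor product $A\ot B$ has structure maps $d_m\ot1+1\ot d_m$. For morphisms one sets $(fg)_m=\sum_{i+j=m}f_ig_j$ and $(f\ot g)_m=\sum_{i+j=m}f_i\ot g_j$.
\end{defi}

By~\eqref{eq:ops}, a twisted complex is thus a power series $D=\sum d_mt^m$ of bidegree $(0,1)$ with $D^2=0$. A morphism is a power series of bidegree $(0,0)$ commuting with $D$. Morphisms are composed and tensored as series, and $A\ot B$ has differential $D\ot1+1\ot D$.

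\subsection{The total module}

\begin{defi}
The \emph{total module} of $A$ and its \emph{column filtration} are
\[
\Tot(A)^n=\prod_{i\leq0}A_i^{n+i}\oplus\bigoplus_{i>0}A_i^{n+i},\qquad
\Ff_p\Tot(A)^n=\prod_{i\leq p}A_i^{n+i}.
\]
A multilinear map between filtered graded modules is \emph{filtered} if it sends $\Ff_{p_1}\times\dots\times\Ff_{p_j}$ into $\Ff_{p_1+\dots+p_j}$ for all $p_1,\dots,p_j\in\ZZ$.
\end{defi}

We identify $(a_i)_i$ with $\sum_ia_it^{-i}$. Then $\Tot(A)^n$ is precisely the module of series $R\sto A$ of bidegree $(0,n)$, and $\Ff_p$ consists of those involving only the powers $t^m$ with $m\geq-p$. A series $f:A^{\ot j}\sto B$ of bidegree $(0,v)$ therefore acts by composition, giving a map of degree $v$
\[
\Tot(f):\Tot(A)^{\ot j}\to\Tot(B),\qquad x_1\ot\dots\ot x_j\mapsto f\circ(x_1\ot\dots\ot x_j).
\]

\begin{prop}\label{prop:tot}
\leavevmode
\begin{enumerate}
\item We have $\Tot(1)=1$ and, for series of horizontal degree zero,
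\[\Tot\big(f(g_1\ot\dots\ot g_j)\big)=\Tot(f)\big(\Tot(g_1)\ot\dots\ot\Tot(g_j)\big).\]
\item The assignment $f\mapsto\Tot(f)$ is a linear bijection from the power series $A^{\ot j}\sto B$ of bidegree $(0,v)$ to the filtered maps $\Tot(A)^{\ot j}\to\Tot(B)$ of degree $v$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) This is Lemma~\ref{lem:koszul}: in horizontal degree zero $\langle g,x\rangle=|g||x|$, so its sign is the usual Koszul sign for graded modules.

(2) If $f$ is a power series then $\Tot(f)$ is filtered, since exponents of $t$ add. Take $a_k\in A_{i_k}^{n_k+i_k}$ for $1\leq k\leq j$, and put $i=\sum i_k$, $n=\sum n_k$ and $e=\sum_{k<l}i_kn_l$. By~\eqref{eq:ops},
\begin{equation}\label{eq:monomial}
\Tot(f)(a_1t^{-i_1}\ot\dots\ot a_jt^{-i_j})=\sum_{m\geq0}(-1)^{mn+e}f_m(a_1\ot\dots\ot a_j)\,t^{m-i}.
\end{equation}
Now let $\varphi$ be filtered of degree $v$. Its value on this tensor of monomials lies in $\Ff_i$, so it involves only the powers $t^{m-i}$ with $m\geq0$, and its coefficients are multilinear in the $a_k$. Hence there is exactly one power series $f$ for which $\psi=\varphi-\Tot(f)$ vanishes on all tensors of monomials.

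It remains to see that $\psi=0$. Let $x_1,\dots,x_j\in\Ff_p$ be homogeneous and let $N\geq0$. Write $x_k=y_k+z_k$, where $y_k\in\Ff_p$ is a finite sum of monomials and $z_k\in\Ff_{p-N}$. Since $\psi$ is filtered and kills $y_1\ot\dots\ot y_j$, we get $\psi(x_1\ot\dots\ot x_j)\in\Ff_{jp-N}$. The intersection of these submodules over all $N$ is zero.
\end{proof}

\section{The two interpretations of derived $A_\infty$-algebras}\label{sec:int}

After recalling the definitions, we obtain the first interpretation by expanding in powers of $t$, and the second from Proposition~\ref{prop:tot}.

\subsection{$A_\infty$-algebras and derived $A_\infty$-algebras}

For fixed $v\geq1$, sums involving $a,q,c$ run over $a+q+c=v$ with $a,c\geq0$ and $q\geq1$, and then $j=a+1+c$. Sums involving $q_1,\dots,q_j$ run over $j\geq1$ and $q_1+\dots+q_j=v$ with all $q_k\geq1$. We use the sign exponents
\[
\varepsilon=\sum_kq_k(j+k)+\sum_{k<l}q_kq_l,\qquad
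\kappa=\sum_lp_l(j+l)+\sum_{k<l}q_kp_l.
\]

An $A_\infty$-algebra has operations $M_j:A^{\ot j}\to A$ of degree $2-j$, and a morphism has components $F_j:A^{\ot j}\to B$ of degree $1-j$, for $j\geq1$. Their axioms and the composition law are
\begin{gather}
\sum(-1)^{aq+c}M_j(1^{\ot a}\ot M_q\ot1^{\ot c})=0,\tag{$A_v$}\\
\sum(-1)^{aq+c}F_j(1^{\ot a}\ot M_q\ot1^{\ot c})=\sum(-1)^{\varepsilon}M_j(F_{q_1}\ot\dots\ot F_{q_j}),\tag{$B_v$}\\
(FG)_v=\sum(-1)^{\varepsilon}F_j(G_{q_1}\ot\dots\ot G_{q_j}).\tag{$C_v$}
\end{gather}

\begin{defi}
A \emph{$dA_\infty$-algebra} is a bigraded module $A$ with maps $m_{ij}:A^{\ot j}\to A$ of bidegree $(-i,2-i-j)$, for $i\geq0$ and $j\geq1$, satisfying $(A_{uv})$ below for all $u\geq0$, $v\geq1$. A \emph{morphism} consists of maps $f_{ij}:A^{\ot j}\to B$ of bidegree $(-i,1-i-j)$ satisfying $(B_{uv})$. Composition in the category $\dA$ is given by $(C_{uv})$.
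\begin{gather}
\sum(-1)^{aq+c+pj}m_{ij}(1^{\ot a}\ot m_{pq}\ot1^{\ot c})=0,\tag{$A_{uv}$}\\
\sum(-1)^{aq+c+pj}f_{ij}(1^{\ot a}\ot m_{pq}\ot1^{\ot c})
=\sum(-1)^{u+\varepsilon+\kappa}m_{ij}(f_{p_1q_1}\ot\dots\ot f_{p_jq_j}),\tag{$B_{uv}$}\\
(fg)_{uv}=\sum(-1)^{\varepsilon+\kappa}f_{ij}(g_{p_1q_1}\ot\dots\ot g_{p_jq_j}).\tag{$C_{uv}$}
\end{gather}
Here one also sums over $i+p=u$, respectively $i+p_1+\dots+p_j=u$.
\end{defi}

\subsection{$A_\infty$-algebras in twisted complexes}

The non-symmetric operad $A_\infty$ is free on generators $\mu_j$ of arity $j\geq2$ and bidegree $(0,2-j)$. Its differential is
$\partial\mu_v=-\sum_{j,q\geq2}(-1)^{aq+c}\mu_j(1^{\ot a}\ot\mu_q\ot1^{\ot c})$.
Each $A_\infty(n)$ is a twisted complex with $D=\partial$. An \emph{$A_\infty$-algebra in twisted complexes} is a twisted complex $(A,D)$ with a unital associative action of this operad, given by morphisms of twisted complexes $\theta_n:A_\infty(n)\ot A^{\ot n}\sto A$.

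\begin{lem}\label{lem:action}
Such actions correspond bijectively to families of power series $M_j:A^{\ot j}\sto A$ of bidegree $(0,2-j)$ which satisfy $M_1=D$ and all the $(A_v)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:koszul}, the power series $A^{\ot n}\sto A$ of horizontal degree zero form a dg operad $\End_A$, with differential $\delta f=Df-(-1)^{|f|}fD$. Put $\theta(x)=\theta_n\circ(x\ot1)$. The tensor-hom adjunction, applied to each coefficient, identifies power series $\theta_n$ of bidegree $(0,0)$ with degree zero maps $\theta:A_\infty(n)\to\End_A(n)$. Evaluated on elements of the operad, the axioms of an action read
\[
\theta(1)=1,\qquad \theta\big(x(y_1\ot\dots\ot y_n)\big)=\theta(x)\big(\theta(y_1)\ot\dots\ot\theta(y_n)\big),\qquad \theta(\partial x)=\delta\theta(x).
\]
By freeness, an action is therefore a choice of $M_v=\theta(\mu_v)$ with $\delta M_v=\theta(\partial\mu_v)$ for $v\geq2$. This equation is $(A_v)$, whose terms with $j=1$ or $q=1$ add up to $\delta M_v$. Finally, $(A_1)$ is $D^2=0$.
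\end{proof}

\begin{defi}
The category $\Atc$ has the $A_\infty$-algebras in twisted complexes as objects. Its morphisms are the families of power series $F_j:A^{\ot j}\sto B$ of bidegree $(0,1-j)$ satisfying all the $(B_v)$, composed by $(C_v)$.
\end{defi}

\begin{teo}\label{teo:tc}
The formulas $M_j=\sum_i(-t)^im_{ij}$ and $F_j=\sum_it^if_{ij}$ define an isomorphism of categories $\dA\cong\Atc$.
\end{teo}

\begin{proof}
The formulas are bijections between families of maps and power series of the stated bidegrees, and they match the identity morphisms. We have $|m_{ij}|\equiv j$ and $|f_{ij}|\equiv j-1$. Moving all powers of $t$ to the left by~\eqref{eq:t} gives
\begin{align*}
M_j(1^{\ot a}\ot M_q\ot1^{\ot c})&=\sum(-t)^{u}(-1)^{pj}\,m_{ij}(1^{\ot a}\ot m_{pq}\ot1^{\ot c}),\\
F_j(1^{\ot a}\ot M_q\ot1^{\ot c})&=\sum t^{u}(-1)^{pj}\,f_{ij}(1^{\ot a}\ot m_{pq}\ot1^{\ot c}),\\
F_j(G_{q_1}\ot\dots\ot G_{q_j})&=\sum t^{u}(-1)^{\kappa}\,f_{ij}(g_{p_1q_1}\ot\dots\ot g_{p_jq_j}),\\
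M_j(F_{q_1}\ot\dots\ot F_{q_j})&=\sum t^{u}(-1)^{u+\kappa}\,m_{ij}(f_{p_1q_1}\ot\dots\ot f_{p_jq_j}).
\end{align*}
These sums run over $i,p$ or over $i,p_1,\dots,p_j$, and $u$ is the sum of these indices. In the second line the exponent is $p+p(j-1)$. In the third, $t^{p_l}$ passes maps of total degree
\[(1-j)+\sum_{k<l}(1-q_k)\equiv j+l+\sum_{k<l}q_k,\]
which gives $\kappa$. In the fourth, replacing $t^if_{ij}$ by $(-t)^im_{ij}$ adds $i+\sum p_l=u$ to the exponent. Comparing coefficients now turns $(A_v)$, $(B_v)$ and $(C_v)$ into $(A_{uv})$, $(B_{uv})$ and $(C_{uv})$ for all $u\geq0$.
\end{proof}

\subsection{Filtered $A_\infty$-algebras}

\begin{defi}
A \emph{filtered $A_\infty$-algebra} is an $A_\infty$-algebra on a filtered graded module whose operations are filtered. Morphisms are $A_\infty$-morphisms with filtered components. The algebra is \emph{split} if it is given on $\Tot(A)$, with the column filtration, for a specified bigraded module $A$. Split algebras, with all morphisms of filtered $A_\infty$-algebras between them, form the category $\sfA$.
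\end{defi}

\begin{teo}\label{teo:filt}
The assignments $(A,M_j)\mapsto(\Tot(A),\Tot(M_j))$ and $(F_j)\mapsto(\Tot(F_j))$ define an isomorphism of categories $\Atc\cong\sfA$. It restricts to an isomorphism between the $(\NN,\ZZ)$-graded objects and the non-negatively filtered ones.
\end{teo}

\begin{proof}
By Proposition~\ref{prop:tot}(2), $\Tot$ matches families of power series bijectively with families of filtered maps. By Proposition~\ref{prop:tot}(1), it preserves identities and carries each term of $(A_v)$, $(B_v)$ and $(C_v)$ to the corresponding term. Being linear and injective, it preserves and reflects these equations. Lastly, $\Ff_{-1}\Tot(A)=0$ if and only if $A_i^j=0$ for all $i<0$.
\end{proof}

\begin{rmk}\label{rmk:forget}
By~\eqref{eq:t}, $M_1=\sum m_{i1}t^i$ and $F_1=\sum f_{i1}t^i$. So the composite $\dA\cong\sfA$ lies over the totalization of the underlying twisted complexes $(A,m_{i1})$. This gives~\cite[Corollary 4.58]{CELW}, again without boundedness.
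\end{rmk}

\section{Paths, coderivations and $r$-homotopy}\label{sec:htp}

In this section all series are power series, except in Corollary~\ref{cor:ss}. We form the bar construction, write the $r$-path in terms of it, and compare the two notions of $r$-homotopy.

\subsection{The tensor coalgebra}

Let $(SA)_i^j=A_i^{j+1}$ and let $\sigma:SA\to A$ be the tautological map, of bidegree $(0,1)$. On $\TS A=\bigoplus_{n\geq1}(SA)^{\ot n}$ we have the deconcatenation $\Delta$, its iterate $\Delta^{(n)}$ with $n$ outputs, and the projection $\pr$ to $SA$.

\begin{defi}
A \emph{coalgebra morphism} is a series $\bF:\TS A\sto\TS B$ of bidegree $(0,0)$ with $\Delta\bF=(\bF\ot\bF)\Delta$. Given two of these, an \emph{$(\bF,\bG)$-coderivation} is a series $K$ with $\Delta K=(\bF\ot K+K\ot\bG)\Delta$. If $\bF=\bG=1$, we call $K$ a \emph{coderivation}.
\end{defi}

\begin{lem}\label{lem:cofree}
A coalgebra morphism $\bF$, or an $(\bF,\bG)$-coderivation $K$, is determined by its composite with $\pr$, which may be any series $\TS A\sto SB$ of the given bidegree. Explicitly,
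\[
\bF=\sum_{n\geq1}(\pr\bF)^{\ot n}\Delta^{(n)},\qquad
K=\sum_{a,c\geq0}\big((\pr\bF)^{\ot a}\ot\pr K\ot(\pr\bG)^{\ot c}\big)\Delta^{(a+1+c)}.
\]
\end{lem}

\begin{proof}
By iteration, $\Delta^{(n)}\bF=\bF^{\ot n}\Delta^{(n)}$ and $\Delta^{(n)}K=\sum_{a+1+c=n}(\bF^{\ot a}\ot K\ot\bG^{\ot c})\Delta^{(n)}$. The formulas follow, since $\pr^{\ot n}\Delta^{(n)}$ is the projection to $(SB)^{\ot n}$. Conversely, the two sums are finite on each $(SA)^{\ot k}$, so they define series. These satisfy the required identities because $(\Delta^{(m)}\ot\Delta^{(n)})\Delta=\Delta^{(m+n)}$.
\end{proof}

Take families $m_{ij}$ and $f_{ij}$ of the usual bidegrees, not yet subject to any equation. Form $M_j$ and $F_j$ as in Theorem~\ref{teo:tc}, and put
\[b_j=-\sigma^{-1}M_j\sigma^{\ot j},\qquad \varphi_j=\sigma^{-1}F_j\sigma^{\ot j}.\]
Let $d$ be the coderivation of bidegree $(0,1)$ with $\pr d=b:=(b_j)_j$. Let $\bF$ be the coalgebra morphism with $\pr\bF=\varphi:=(\varphi_j)_j$.

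\begin{lem}\label{lem:bar}
The equations $(A_{uv})$ are equivalent to $bd=0$, and to $d^2=0$. The equations $(B_{uv})$ are equivalent to $\varphi d=b\bF$, and to $\bF d=d\bF$.
\end{lem}

\begin{proof}
Since $\varepsilon\equiv\sum_{k<l}q_k(1-q_l)$, the Koszul rule gives
\begin{align*}
b_j(1^{\ot a}\ot b_q\ot1^{\ot c})&=(-1)^{aq+c}\,\sigma^{-1}M_j(1^{\ot a}\ot M_q\ot1^{\ot c})\sigma^{\ot v},\\
\varphi_j(1^{\ot a}\ot b_q\ot1^{\ot c})&=-(-1)^{aq+c}\,\sigma^{-1}F_j(1^{\ot a}\ot M_q\ot1^{\ot c})\sigma^{\ot v},\\
b_j(\varphi_{q_1}\ot\dots\ot\varphi_{q_j})&=-(-1)^{\varepsilon}\,\sigma^{-1}M_j(F_{q_1}\ot\dots\ot F_{q_j})\sigma^{\ot v}.
\end{align*}
The left sides sum to the restrictions of $bd$, $\varphi d$ and $b\bF$ to $(SA)^{\ot v}$. So $bd=0$ and $\varphi d=b\bF$ are the equations $(A_v)$ and $(B_v)$, whose coefficients are $(A_{uv})$ and $(B_{uv})$. Finally, $d^2$ is a coderivation and $\bF d-d\bF$ is an $(\bF,\bF)$-coderivation. By Lemma~\ref{lem:cofree}, each vanishes if and only if its projection does.
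\end{proof}

\subsection{The $r$-path}

Fix $r\geq0$ and a $dA_\infty$-algebra $(B,m_{ij})$.

\begin{defi}\label{def:path}
The \emph{$r$-path} $P=P_r(B)$ is given by $P_i^j=B_i^j\oplus B_{i+r}^{j+r-1}\oplus B_i^j$. Let $\partial^-,\partial^0,\partial^+$ be the three projections, so that $\partial^0$ has bidegree $(r,r-1)$. Put
$\partial^{[j]}=\sum_{a+1+c=j}(\partial^-)^{\ot a}\ot\partial^0\ot(\partial^+)^{\ot c}$.
With Kronecker's $\delta$, the operations of $P$ are defined by
\[
\partial^\pm m^P_{ij}=m_{ij}(\partial^\pm)^{\ot j},\qquad
\partial^0m^P_{ij}=(-1)^{i+(r-1)j}m_{ij}\partial^{[j]}+\delta_{ir}\delta_{j1}(\partial^+-\partial^-).
\]
For morphisms $f,g:A\to B$, an \emph{$r$-homotopy from $f$ to $g$} is a morphism $h:A\to P$ with $\partial^-h_{ij}=f_{ij}$ and $\partial^+h_{ij}=g_{ij}$ for all $i,j$.
\end{defi}

This is the path $\Lambda_r\ot B$ of~\cite[Section 5.2]{CELW}, written in coordinates. We will not need to know in advance that it satisfies $(A_{uv})$; this is deduced in Remark~\ref{rmk:path}.

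Let $\pi_\pm=\sigma^{-1}\partial^\pm\sigma$ and $\pi_0=(-1)^{r-1}\sigma^{-1}\partial^0\sigma$. Define maps $\TS P\to\TS B$ by
\[\Pi_\pm=\sum_{n\geq1}\pi_\pm^{\ot n},\qquad \pi=\sum_{a,c\geq0}\pi_-^{\ot a}\ot\pi_0\ot\pi_+^{\ot c}.\]

\begin{lem}\label{lem:path}
We have $\pi_\pm b^P=b\,\Pi_\pm$ and $\pi_0b^P=-(-1)^rb\,\pi+t^r(\pi_+-\pi_-)\pr$.
\end{lem}

\begin{proof}
The first identity is immediate, as $\partial^\pm$ has bidegree $(0,0)$. Since $|\partial^0|=-1$, we have $\partial^0(-t)^i=t^i\partial^0$, and so
\begin{equation}\label{eq:path}
\partial^0M_j^P=(-1)^{(r-1)j}M_j\partial^{[j]}+\delta_{j1}t^r(\partial^+-\partial^-).
\end{equation}
Also $\partial^{[j]}\sigma^{\ot j}=(-1)^{(r-1)j}\sigma^{\ot j}\pi$, because $\partial^0$ passes $j$ copies of $\sigma$ and $\langle\partial^0,\sigma\rangle=r-1$. Now compose~\eqref{eq:path} with $(-1)^r\sigma^{-1}$ on the left and $\sigma^{\ot j}$ on the right, and use $(-1)^r\sigma^{-1}t^r=t^r\sigma^{-1}$.
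\end{proof}

\subsection{Comparison of the definitions}

\begin{teo}\label{teo:htp}
Let $f,g:A\to B$ be morphisms of $dA_\infty$-algebras, with coalgebra morphisms $\bF,\bG$. For an $r$-homotopy $h$ from $f$ to $g$, let $\bH:\TS A\sto\TS P$ be its coalgebra morphism. Then $h\mapsto K=\pi\bH$ is a bijection from these $r$-homotopies to the $(\bF,\bG)$-coderivations $K$ of bidegree $(r,r-1)$ such that
\begin{equation}\label{eq:htp}
(-1)^rdK+Kd=t^r(\bG-\bF).
\end{equation}
\end{teo}

\begin{proof}
Consider first all families $h_{ij}$ with $\partial^-h_{ij}=f_{ij}$ and $\partial^+h_{ij}=g_{ij}$, whether or not they are morphisms. These conditions say that $\pi_-\pr\bH=\pr\bF$ and $\pi_+\pr\bH=\pr\bG$. The remaining component $\eta=\pi_0\pr\bH$ is an arbitrary series of bidegree $(r,r-1)$. By the formulas of Lemma~\ref{lem:cofree}, we have $\Pi_-\bH=\bF$ and $\Pi_+\bH=\bG$, and $K=\pi\bH$ is the $(\bF,\bG)$-coderivation with $\pr K=\eta$. Thus $h\mapsto K$ is a bijection from these families to all $(\bF,\bG)$-coderivations of bidegree $(r,r-1)$. Put
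\[X=\pr\bH\,d-b^P\bH,\qquad E=Kd+(-1)^rdK-t^r(\bG-\bF).\]
By Lemma~\ref{lem:bar}, we must show that $X=0$ if and only if $E=0$. Lemma~\ref{lem:path} gives
\[\pi_-X=\pr(\bF d-d\bF)=0,\qquad \pi_+X=\pr(\bG d-d\bG)=0,\qquad \pi_0X=\pr E.\]
So $X=0$ if and only if $\pr E=0$. By Lemma~\ref{lem:cofree}, it now suffices to check that $E$ is an $(\bF,\bG)$-coderivation. As $\langle K,d\rangle=r-1$, we have
\begin{align*}
\Delta Kd&=\big(\bF\ot Kd+Kd\ot\bG+(-1)^{r-1}\bF d\ot K+K\ot\bG d\big)\Delta,\\
\Delta dK&=\big(\bF\ot dK+dK\ot\bG+d\bF\ot K+(-1)^{r-1}K\ot d\bG\big)\Delta,\\
\Delta(\bG-\bF)&=\big(\bF\ot(\bG-\bF)+(\bG-\bF)\ot\bG\big)\Delta.
\end{align*}
Multiply these lines by $1$, $(-1)^r$ and $-t^r$, and add. The last two terms of the first two lines cancel, since $\bF$ and $\bG$ commute with $d$. What remains is $\Delta E=(\bF\ot E+E\ot\bG)\Delta$.
\end{proof}

The proof also gives an explicit form of $r$-homotopy, namely $\pr E=0$. With $\varphi=\pr\bF$ and $\gamma=\pr\bG$, an $r$-homotopy is a series $\eta:\TS A\sto SB$ of bidegree $(r,r-1)$ such that
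\[
\eta d+(-1)^r\sum_{a,c\geq0}b_{a+1+c}(\varphi^{\ot a}\ot\eta\ot\gamma^{\ot c})\Delta^{(a+1+c)}=t^r(\gamma-\varphi).
\]

\begin{rmk}\label{rmk:path}
The proof did not use $d^2=0$. We may therefore take $A=P$, $h=1$, $f=\partial^-$ and $g=\partial^+$, noting that $\Pi_\pm d=d\,\Pi_\pm$ by Lemmas~\ref{lem:bar} and~\ref{lem:path}. Then $K=\pi$ satisfies~\eqref{eq:htp}. Applying this twice, with $dt^r=(-1)^rt^rd$, gives $\pi d^2=d^2\pi=0$. Also $\Pi_\pm d^2=0$. Projecting to $SB$, all three components of $b^Pd$ vanish. Hence $P$ is a $dA_\infty$-algebra.
\end{rmk}

\begin{rmk}\label{rmk:order}
The two conditions on $K$ are those of~\cite[Theorem 5.31]{CELW}, except that the coderivation rule is printed there as $\Delta K=(\bG\ot K+K\ot\bF)\Delta$. That order is incompatible with the path and the map $\pi$ used there and here. Indeed, for $B=R\neq0$ and $h=1_P$ it would force
\[\pi_-\ot\pi_0+\pi_0\ot\pi_+=\pi_+\ot\pi_0+\pi_0\ot\pi_-,\]
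which fails on $\sigma^{-1}(1,0,0)\ot\sigma^{-1}(0,1,0)$. The printed order is correct for the mirror-image path, in which $+$ and $-$ are exchanged inside $\partial^{[j]}$ and $\pi$. The same proof covers that version, since $\bG-\bF$ is also a $(\bG,\bF)$-coderivation.
\end{rmk}

We end by recovering the hierarchy of homotopies of~\cite{CELW}. Write $E_s(A)$ for the spectral sequence of the filtered complex $(\Tot(A),\Tot(M_1))$.

\begin{cor}\label{cor:ss}
If there is an $r$-homotopy from $f$ to $g$, then there is an $(r+1)$-homotopy from $f$ to $g$, and $E_{r+1}(f)=E_{r+1}(g)$. In particular, $r$-homotopy equivalences induce isomorphisms on $E_{r+1}$.
\end{cor}

\begin{proof}
For the first claim, replace $K$ by $tK$ in Theorem~\ref{teo:htp}. For the second, let $H_1=\sum t^ih_{i1}$ and consider the Laurent series $k=t^{-r}\partial^0H_1$, of bidegree $(0,-1)$. From $H_1M_1=M_1^PH_1$ and~\eqref{eq:path} we get $M_1k+kM_1=G_1-F_1$. So $\Tot(k)$ is a chain homotopy sending $\Ff_p$ into $\Ff_{p+r}$. Filtered chain maps related by such a homotopy induce the same map on $E_s$ for $s>r$, by~\cite[Proposition XV.3.1]{CE}.
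\end{proof}

\appendix
\section{Comparison of notation}

The following list relates our conventions to those of~\cite{CELW}.

\begin{itemize}
\item Their enriched hom-object from $A$ to $B$ is the bigraded module of power series $A\sto B$. Their composition $c$ and tensor product $\widehat\ot$ are the operations~\eqref{eq:ops}, and their shift is $\mathbb{S}f=ft$.
\item In their Lemma 4.27 the sign in $\widehat\ot$ is printed as $(-1)^{ij}$. The sign $(-1)^{i|g|}$ is the one which extends the tensor product of twisted complexes, and it is the one used in the proofs of their Theorem 4.50 and Proposition 5.27.
\item Their lax monoidal structure map $\mu$ is the tensor product of series $R\sto A$ and $R\sto B$. By~\eqref{eq:monomial}, our $\Tot(M_j)$ is their $\Tot(M_j)\mu_j$. So Theorem~\ref{teo:filt} concerns exactly their functor $\Phi$. As is implicit there, the splitting belongs to the data of a split object, and filtrations are to be respected in all degrees.
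\item Their isomorphism $\Psi$ corresponds to $M_j=\sum t^im_{ij}$ and $F_j=\sum(-t)^if_{ij}$. It differs from ours by the substitution $t\mapsto-t$, which preserves~\eqref{eq:ops} and is thus an automorphism of $\Atc$. Hence Theorem~\ref{teo:tc} holds for either choice. Ours leaves the underlying twisted complex unchanged (Remark~\ref{rmk:forget}).
\item The coefficients of our $d$, $\bF$, $\bG$ and $\bH$ are their families of maps on tensor coalgebras, with the same signs. Our $\pi_-,\pi_0,\pi_+$ are their $\pi_L,\pi_M,\pi_R$.
\end{itemize}

\end{document}
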